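# The connective Morava K-theory of all mod p Eilenberg–Mac Lane spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine $k(n)_*K(\mathbb Z/p,q)$ as a $k(n)_*$-module for all primes $p$ and all $n,q\ge1$, by computing every page of its $v_n$-Bockstein spectral sequence. The answer was previously known for $q\le2$.

## 1. Results

Fix $p$ and $n\ge1$. Put $N=p^n-1$ and $K_q=K(\mathbb Z/p,q)$, and write $k(n)_*=\mathbb F_p[v]$ with $|v|=2N$.

**Previous work.** The periodic groups $K(n)_*K_q$ were computed by Ravenel and Wilson [RW], and for $p=2$ by Johnson and Wilson [JW]. Davis and Wilson [DW1] computed $k(1)_*K(\mathbb Z/2,2)$. The best previous result is due to Davis, Ravenel and Wilson [DRW], who computed $k(n)_*K_2$ for all $n$ and $p$. The $ku$ and $ko$ calculations [DW2, D] also concern $K_2$. To my knowledge, $k(n)_*K_q$ had not been determined for any $q\ge3$. We treat all $q$, without using these calculations.

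Let $E^r(X)$ be the $v$-Bockstein spectral sequence. It has $E^1=H_*(X;\mathbb F_p)$, and $d^r$ lowers degree by $2Nr+1$. It is a reindexing of the Adams spectral sequence for $k(n)_*X$ and of the Atiyah–Hirzebruch spectral sequence for $K(n)_*X$. For $X$ of finite type, $k(n)_*X$ has one free summand for each basis element of $E^\infty$, and one summand $\mathbb F_p[v]/v^r$ for each basis element of $\operatorname{im}d^r$.

Let $\mathcal Q^r$ be the sum over $q\ge1$ of the indecomposables of $E^r(K_q)$. We call $q$ the *weight*. The cup product maps make $\mathcal Q^1$ a ring. There are standard classes $e\in H_1K_1$, $a_s\in H_{2p^s}K_1$ and $b_s\in H_{2p^s}K_2$, the last coming from $\mathbb CP^\infty$. By [W, §8], $\mathcal Q^1$ has a basis of monomials in these classes, squarefree in $e$ and the $a_s$. The ring is commutative up to sign, and $e^2=\pm b_0$. Also $a_s^2=0$ for odd $p$, and $a_s^2=b_{s+1}$ for $p=2$.

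For a finite set $S$, write $\|S\|=\sum_{s\in S}p^s$ and $a^S=\prod_{s\in S}a_s$. Intervals consist of integers. Put
$$c_s=a_{n+s},\qquad M_i=\mathbb F_p[b_s:s\ge i]\otimes\Lambda[c_s:s>i],$$
$$\eta(t)=\sum_{1\le s\le t,\ \ s\equiv t\ (\mathrm{mod}\ n+1)}\big((p-1)p^{s-1}-1\big).$$
For $J\subset[0,n]$ and $i\ge0$ define
$$\rho(J,i)=i+1+\sum_{u\in[0,n]\setminus J}\eta(i-u),\qquad \sigma(J,i)=1+\sum_{u\in J}\eta(i-u).$$
The following table defines a monomial $x_{J,i}$, of weight $|J|+1$ and degree $2g(J,i)$, and its *lifetime* $\ell(J,i)$.

| type of $(J,i)$ | $x_{J,i}$ | $g(J,i)$ | $\ell(J,i)$ |
|---|---|---|---|
| A: $n\in J$ | $a^{J\setminus n}b_i$ | $\Vert J\Vert-p^n+p^i$ | $\rho(J,i)$ |
| B: $n\notin J$ | $a^Jc_i$ | $\Vert J\Vert+p^{n+i}$ | $\sigma(J,i)$ |

Let $y_{J,i}$ be a symbol of weight $|J|+1$ and degree $2m(J,i)+1$, where
$$m(J,i)=\|J\|-p^n+p^i+N\rho(J,i).$$
Write $J+t$ for the translate of $J$ modulo $n+1$.

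**Theorem.** Let $q\ge1$ and $r\ge2$. The algebra $E^r(K_q)$ is a tensor product of truncated polynomial algebras of height $p$ on even generators and exterior algebras on odd generators. The generators are the elements of weight $q$ in the following list, where $\mu$ runs over the monomials of $M_i$:

1. $a^I$, for $I\subset[0,n)$;
2. $\mu x_{J,i}$, for $\ell(J,i)\ge r$;
3. $\mu y_{J+i,i}$, for $J\ne\emptyset$ and $i$ the least integer with $\ell(J+i,i)\ge r$.

On indecomposables, up to units and filtration (Lemma 4.1), the differential is
$$d^r(\mu y_{J,i})=\mu x_{J,i}\quad(n\in J),\qquad d^r(\mu x_{J,i})=\mu y_{J,i}\quad(n\notin J),$$
for those $y_{J,i}$ in the list with $\ell(J,i)=r$.

Consequently $k(n)_*K_q$ is the sum of a free module, on the $p^{\binom nq}$ monomials in the generators (1), and of modules $\mathbb F_p[v]/v^r$ for $r\ge1$. The generators of the latter have Poincaré series
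$$\frac{\Pi_r(t)-\Pi_{r+1}(t)}{1+t^{2Nr+1}},\qquad \Pi_r(t)=\prod_{z\text{ even}}\frac{1-t^{p|z|}}{1-t^{|z|}}\prod_{z\text{ odd}}(1+t^{|z|}).$$
Here $z$ runs over the listed generators, or over the weight $q$ basis of $\mathcal Q^1$ if $r=1$.

For $p=2$, $n=1$ and $i=1,2,\dots$ we get $\rho(\{1\},i)=2,4,7,13,24,\dots$ and $\sigma(\{0\},i+1)=2,4,9,19,40,\dots$. These are the numbers $h$ and $h'$ of [DW1].

**Corollary.** For $r\ge2$, a summand $\mathbb F_p[v]/v^r$ occurs in $k(n)_*K_q$ if and only if $r=\ell(J,i)$ for some pair with $1\le|J|<q$. If $q\ge n+2$, every $r\ge 2$ occurs. If $q\le n+1$, only $O(\log R)$ values $r\le R$ occur.

Indeed, $M_i$ has monomials of every weight, $\ell([0,n],i)=i+1$, and $\ell(J,i)\ge\eta(i-n)$ for every other nonempty $J$.

**Method.** We treat all $q$ together. The differentials commute with multiplication by the $b_s$ and with the maps $K_q\to K_{q'}$ given by Steenrod operations. Very few maps do so. From [DW1] we take the torsion bound of Lemma 2.1 and the idea of using later differentials to determine earlier ones.

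## 2. The module structure

The Atiyah–Hirzebruch spectral sequence of the ring spectrum $K(n)$ is multiplicative, so $E^r$ has a Künneth isomorphism. Thus $E^r(K_q)$ is a differential Hopf algebra. It inherits bicommutativity and vanishing of $p$th powers from $E^1$, also when $p=2$. Its dual is therefore primitively generated, and is the restricted enveloping algebra of its primitives [MM]. In particular, $\mathcal Q^r$ determines $E^r$ as an algebra.

The following operators act on $\mathcal Q^r$ and commute with $d^r$:

- multiplication by the permanent cycles $b_s$;
- multiplication by $a_s$ for $s<n$, these being permanent cycles for degree reasons;
- each Steenrod operation $\theta$, through the H-maps $K_q\to K_{q+|\theta|}$.

Note that $\theta$ preserves degree and raises weight. A *module* will be a bigraded vector space with operators $b_s$ and $\theta$. Module maps commute with these and preserve weight. An element is *invariant* if all $\theta$ of positive degree kill it.

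The Cartan formula holds for these products, because a sum of maps induces the sum on indecomposables. From the cohomology of $K_1$ and $\mathbb CP^\infty$, an operation of positive degree kills $e$ and sends each of $a_s,b_s$ to a multiple of some $b_{s-l}^{p^l}$. The coefficient and $l$ are independent of $s$, and $l\ge1$ in the case of $b_s$. Classes $b_s$ with $s<0$ are zero. The Milnor primitive $Q_l$ acts as a signed derivation, with
$$Q_la_s=\pm b_{s-l}^{p^l},\qquad Q_lb_s=0.\tag{2.1}$$

The product $\pi:\mathbb CP^\infty\times K_q\to K_{q+2}$ is biadditive. So for a primitive $x$ in the dual of $E^r$,
$$\pi^*x=\sum_s u^{p^s}\otimes b_s^*x,\tag{2.2}$$
where $u$ generates $H^2\mathbb CP^\infty$.

Let $V$ be dual to the $p$th power map $F$ on primitives, where $F=0$ on odd classes if $p$ is odd. Then $V\theta=\theta V$, $Vb_s=b_{s-1}V$ and $Vd^r=0$. On $\mathcal Q^1$, $V$ is multiplicative, lowers subscripts by one, and kills $e$ and $b_0$. We have $Va_0=0$ for odd $p$, and $Va_0=e$ for $p=2$.

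**Lemma 2.1.** If $r>p^s$, then $b_s$ is zero in $\mathcal Q^r$ and acts as zero on it.

*Proof.* Let $\beta_j\in k(n)_{2j}\mathbb CP^\infty$ be the standard basis. Since $[p](x)=vx^{p^n}$, multiplication by $p$ sends $\beta_{p^{n+s}}$ to $v^{p^s}\beta_{p^s}$. Its composite with $\mathbb CP^\infty\to K_2$ is null. Hence $b_s=0$ in $E^r(K_2)$. ∎

## 3. Turning a page

The next lemma is a functorial form of the calculation of the homology of a differential Hopf algebra; compare Browder [B]. Write $d=d^r$, and define submodules of $\mathcal Q^r$ by
$$\mathcal N_{-1}=\mathcal Q^r,\qquad \mathcal N_t=\bigcap_{0\le s\le t}\ker dV^s,\qquad \mathcal I_t=dV^t\mathcal N_{t-1}.$$
For a module $T$, let $\Phi^tT$ be $T$ with $b_s$ acting as $b_{s-t}$, regraded as in (i) below.

**Lemma 3.1.**

(i) $\mathcal Q^{r+1}$ has a decreasing filtration by submodules. The top quotient is $\mathcal N_\infty/\mathcal I_0$, compatibly with $V$ and with the $a_s$ for $s<n$. The other quotients are $\Phi^t(\mathcal I_{t-1}/\mathcal I_t)$ for $t\ge1$, and lie in odd degrees. In the $t$th one, a class $dz$ has degree $|dz|+(p^t-1)|z|$, unless $p$ is odd and $|dz|$ is even. In that case $t=1$ and the degree is $(p-1)|dz|+|z|$.

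(ii) Let $p=2$, and let $x\in\mathcal N_\infty$ have degree $2$ modulo $4$. Then $V[x]=0$ in $\mathcal Q^{r+1}$ if and only if $Vx\in d(V^{-1}\mathcal N_\infty)$.

(iii) If $r>p^{h-1}$, then $\mathcal Q^{r+1}[b_h^{-1}]=H(\mathcal Q^r[b_h^{-1}],d)$.

*Proof.* Work in the dual Hopf algebra $U(\mathcal P)$, with primitives $\mathcal P$. Put
$$B_{-1}=0,\qquad B_t=\sum_{s\le t}F^sd\mathcal P,\qquad Z_t=\{x\in\mathcal P:F^tdx\in B_{t-1}\}.$$
Then $B_t^\perp=\mathcal N_t$ and $Z_t^\perp=\mathcal I_t$.

If $x$ is odd or $p=2$, let $\lambda_t(x)=x(dx)^{p^t-1}$. Otherwise let $\lambda_0(x)=x$ and $\lambda_1(x)=x^{p-1}dx$. In all cases $d\lambda_t(x)=F^tdx$.

Each $\lambda_t$ is additive modulo boundaries. In the first case, the universal defect is a 1-cycle in the Koszul complex of two polynomial variables, hence a boundary. In the second case it is $d$ of the integral polynomial $((x+x')^p-x^p-x'^p)/p$. Therefore each relation $\sum F^tdx_t=0$ gives a primitive homology class
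$$\Big[\sum\lambda_t(x_t)\Big].\tag{3.1}$$

Choose a homogeneous basis $x_\alpha$ of a complement to $Z_0$, adapted to the $Z_t$. Let $t_\alpha$ be the least $t$ with $x_\alpha\in Z_t$, or $\infty$ if there is none.

For odd $p$, each even $x_\alpha$ splits off a tensor factor of the complex, spanned by $x_\alpha^k$ and $x_\alpha^kdx_\alpha$ for $k<p$. Its homology has basis $1,\lambda_1(x_\alpha)$. The remaining odd primitive cycles split off an exterior algebra. Remove these factors.

For any $p$, what remains is the Koszul complex of the $dx_\alpha$ over $U(Z_0)$. This algebra is free over $U(B_\infty)$. Since $\mathcal P/Z_t\cong B_t/B_{t-1}$, the elements $F^tdx_\alpha$ with $t<t_\alpha$ form a basis of $B_\infty$. Hence $U(B_\infty)$ is a complete intersection on the $dx_\alpha$. It has one relation, with leading term $(dx_\alpha)^{p^{t_\alpha}}$, for each finite $t_\alpha$.

The Koszul homology of a complete intersection is exterior on the cycles given by its relations [T]. These cycles have the form (3.1). At $p=2$ our product agrees with the Koszul product after filtering by Koszul degree. So $H(U(\mathcal P))$ is free over $U(Z_0/B_\infty)$ on the squarefree monomials in these new primitives. Its primitives are therefore spanned by $Z_0/B_\infty$ and the new classes.

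Filter the classes (3.1) by the largest $t$ occurring. Applying $F$ to a relation gives a boundary, by additivity of $z\mapsto z(dz)^{p-1}$. Thus for $t\ge1$ the $t$th quotient is naturally $Z_t/Z_{t-1}$. By (2.2) and additivity, $b_s^*$ sends (3.1) to $[\sum\lambda_t(b_{s-t}^*x_t)]$. Dualizing gives (i).

At $p=2$, the square of (3.1) is $[Fx_0]$, because $x^2(dx)^k=d(x^3(dx)^{k-1})$ for $k\ge1$. The possible $x_0$ are those with $dx_0\in FB_\infty$. Dualizing gives (ii).

In (iii), the $b_s$ with $s<h$ act as zero. So $b_h$ commutes with every $\theta$ and carries $\ker d$ into $\mathcal N_\infty$. By the formula for $b_h^*$, it also kills the kernel of $\mathcal Q^{r+1}\to\mathcal N_\infty/\mathcal I_0$. ∎

## 4. Blocks

The function $\eta$ is nondecreasing, and the definitions give
$$\rho+\sigma=p^i+1,\qquad \rho\ge i+1,\qquad \sigma(J,i)\ge(p-1)p^{i-u-1}\quad(u\in J,\ u<i),\tag{4.1}$$
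$$\rho(J+1,i+1)=\rho(J,i)+1\ \ (n\in J),\qquad \sigma(J+1,i+1)=\sigma(J,i)\ \ (n\notin J),\tag{4.2}$$
$$m(J+1,i+1)=m(J,i)+(p-1)g(J,i).\tag{4.3}$$
Moreover, $\sigma(J,i)=1$ exactly when $J\subset[i,n]$ for odd $p$, or $J\subset[i-1,n]$ for $p=2$.

A *chain* is a sequence $(J+i,i)_{i\ge0}$. By (4.1) and (4.2), $\ell$ is nondecreasing along each chain. A *run* is a maximal segment with constant $\ell$, and its first pair is its *leader*. Call $(J,i)$ *doubled* if $p=2$, $n\in J$, $n-1\notin J$ and $\rho(J,i)=2^i$. Every run is one of the following:

- a single pair of type A;
- a maximal string of pairs of type B;
- a doubled pair followed by such a string.

A type B leader with $i\ge1$ has $0\in J$ and $\rho\le\sigma$. Hence it has $p^{i-1}<\ell<p^i$.

Make $M_i$ a module by the formulas of §2, with $b_s=0$ for $s<i$. The *blocks* of *height* $i$ are the shifted copies
$$X(J,i)=M_ix_{J,i},\qquad Y(J,i)=M_iy_{J,i}$$
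of this module. We call these two *partners*. A module is *layered* if it has a finite filtration whose quotients, its *layers*, are blocks.

Let $\Omega$ be the even part of $\mathcal Q^1$, and let $H$ be the span of the $a^I$ with $\emptyset\ne I\subset[0,n)$. Every other monomial of $\Omega$ lies in exactly one $X(J,i)$, with $i$ the least subscript of a $b$ or $c$ in it. Let $A$ be the span of the type A blocks.

By §2, $A$ and $A+H$ are submodules. Ordering the type A blocks by $|J|$ and then by $i$ gives an increasing filtration of $A$ with these blocks as quotients. Ordering the type B blocks by decreasing $i$ and then increasing $|J|$ does the same for $\Omega/(A+H)$. Ties are broken arbitrarily, and subquotients carry the induced filtrations.

Let $A_r$ be the span of the finitely many type A blocks with $\ell<r$. Let $C_r$ be the span of $A+H$ and the type B blocks with $\ell\ge r$. Both are submodules. To see this, note that an operator cannot raise height in $A$ and cannot lower it in $\Omega/(A+H)$. If it removes $a_u$ with $u<n$, the new height is at most $u$, so the removal does not affect the lifetime.

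**Lemma 4.1.** Let $f:S\to T$ be a map of layered modules. Suppose every nonzero map of that degree from a layer of $S$ to a layer of $T$ is an isomorphism. Then $f$ *cancels* some pairs of isomorphic layers, in the following sense: $\operatorname{im}f$ is layered by the cancelled layers of $T$, and $\ker f$ and $\operatorname{coker}f$ by the remaining layers of $S$ and $T$.

*Proof.* Let $S_1$ be the bottom layer. If $fS_1=0$, pass to $S/S_1$. Otherwise take the first stage $T_k$ containing $fS_1$. Then $f$ is injective on $S_1$ and $T_k=T_{k-1}\oplus fS_1$. Pass to $S/S_1\to T/fS_1$ and induct. ∎

## 5. Maps between blocks

Congruences in this section are modulo $N$.

**Lemma 5.1.** Let $S$ be a multiset in $[0,n)$ with multiplicities less than $p$. If $\|S\|$ is congruent to a sum of $k\ge1$ powers of $p$, then $k\ge|S|$. If $k=|S|$, the exponents reduce modulo $n$ to $S$.

In particular, suppose sets $S,S'\subset[0,n)$ and $M\in\mathbb Z$ satisfy $\|S\|\equiv Mp^i+\|S'\|$ and $|S|-|S'|=2M$. Then $M=0$ and $S=S'$.

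*Proof.* Reduce the exponents modulo $n$ and carry cyclically. Each carry reduces the number of terms. The process ends at the base $p$ expansion of the representative in $[1,N]$. For the last statement, we may assume $M\ge0$ by symmetry and apply the first part. ∎

**Lemma 5.2.** Let $f$ be a nonzero module map from a block $M_iz$ to a block or to $A/A_{r+1}$. Then there are a block $M_jz'$ of the target, a finite set $L\subset(i,\infty)$ and $M\ge0$ such that $f(c^Lz)$ has leading term a nonzero multiple of $b_j^Mz'$. Moreover,
$$j\ge i,\qquad L\supset L_0:=(i,j]\cap[j-n,j].$$
The same holds for two blocks of height $i$ with $b_i$ inverted, with $M\in\mathbb Z$.

*Proof.* The primitives of $H^*K_q$ are the classes $\theta\iota_q$. So the homogeneous invariants of $\mathcal Q^1$ are the bottom classes. Lowering subscripts by $j$ embeds $M_j$ in $\mathbb F_p\oplus\mathcal Q^1$, compatibly with all $\theta$. Hence the homogeneous invariants of $M_j$ are multiples of powers of $b_j$.

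Choose $L$ minimal with $f(c^Lz)\ne0$. This element is invariant, which gives the leading term. It is not killed by $b_j$, so $j\ge i$.

Suppose $t\in L_0\setminus L$, and put $l=n+t-j\ge0$. By (2.1), the monomial $b_j^{M+p^l}z'$ has nonzero coefficient in $f(Q_l(c_tc^Lz))$, since all other terms contain some $b_s$ with $s\ne j$. In the target, $Q_l$ could produce this monomial only from $b_j^Mc_tz'$. The target has no such monomial, because $t\le j$. ∎

Odd blocks $Y(J,i)$ on page $r$ will satisfy the following condition:
$$0\in J\text{ and }\rho(J,i)\le r,\qquad\text{or}\qquad 0\notin J,\ n\in J\text{ and }\sigma(J,i)<r.\tag{$\beta_r$}$$

**Proposition 5.3.** Let $2\le r\le p^i$. Consider nonzero module maps $f$ of degree $-2Nr-1$, where the odd block involved satisfies $(\beta_r)$. We also allow $j=i$ with $b_i$ inverted, assuming then that $0\in J$ in (d).

(a) Any $f:Y(J,i)\to X(J',j)$ with $n\in J'$ is an isomorphism of partners, and $r=\ell(J,i)$. There is no $f:Y(J,i)\to A/A_{r+1}$.

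(b) If $f:Y(J,i)\to X([0,n),j)$ exists, then $n=|J|=1$, $j\ge i+2$, and $f(c_{j-1}c_jy_{J,i})$ is a nonzero multiple of $b_ja_0c_j$. Also $r=\rho(J,i)+\frac{p^i-1}{p-1}-\varepsilon$, where $\varepsilon=1$ for $J=\{0\}$ and $\varepsilon=0$ for $J=\{1\}$.

(c) There is no $f:X(\{n\},i)\to Y(J',j)$ with $f(b_i)=0$ and $r<p^i$.

(d) Let $f:X(J,i)\to Y(J',j)$, with $J\ne\emptyset$ and $n\notin J$. Either $f$ is an isomorphism of partners and $r=\ell(J,i)$, or $j=i+1$ and $r>\max(\ell(J,i),p^{i-1})$.

We call (b) and the second alternative of (d) *exceptional*. Neither can occur when $j=i$.

*Proof.* Apply Lemma 5.2. Put $P=p^i$ and $G=p^n\|L\|-Mp^j$. Write $\rho,\sigma$ for the values at $(J,i)$ and $\rho',\sigma'$ for those at the target index $(J',j)$. Comparing weights gives
$$2M=|L|+|J|-|J'|.$$
Comparing degrees gives, for odd and even sources respectively,
$$G+\|J\|-p^n+P+N(\rho-r)=g(J',j),\tag{5.1}$$
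$$G+g(J,i)=\|J'\|+p^j+N(\rho'+r-1)=\|J'\|+p^{n+j}+N(r-\sigma').\tag{5.2}$$

Call the target *small* in (a), and in (c) and (d) when $0\in J'$. Call it *large* otherwise. Put $\Gamma=G-p^j$ for small targets and $\Gamma=G-p^{n+j}$ for large ones. Using $2\le\rho\le P$, $2\le r\le P$, $\|[0,n)\|\le N$ and $(\beta_r)$, the equations give $\Gamma>-p^nP$ and the following upper bounds.

| case | bound on $\Gamma$ | bound on $2M$ |
|---|---|---|
| (a) | $(N-1)P+1-\Vert J\Vert$ | $\lvert L\rvert+n$ |
| (b) | $(N-1)P$ | $\lvert L\rvert+1$ |
| (c), small | $2NP-1$ | $\lvert L\rvert$ |
| (c), large | $(N-1)P$ | $\lvert L\rvert$ |
| (d), small | $(N-1)P+N$ | $\lvert L\rvert+n-1$ |
| (d), large | $N$ | $\lvert L\rvert+n-1$ |

In all cases $|\Gamma|<p^{n+i+1}$. It follows that $L\subset[j-n,\infty)$, since otherwise $\Gamma$ would have $p$-adic valuation exactly $n+\min L\ge n+i+1$.

*Case 1: $|L|\ge2$, and either the target is small or $L\ne L_0$.* Let $k\ge1$ count the elements of $L\setminus\{\min L\}$ that are at least $j$. Then $|L|\le k+n$, so
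$$M+1\le\lfloor k/2\rfloor+n+1\le kp^n.$$
These $k$ elements contribute at least $kp^{n+j}$ to $G$, and at least $(k+1)p^{n+j}$ if $L\ne L_0$. Hence $\Gamma\ge p^{n+\min L}$, which is impossible.

*Case 2: $|L|=1$, and either the target is small or $L\ne L_0$.* Let $M^+=\max(M,0)$. For a small target, $\Gamma\ge2(N-M^+)P$.

- In (a), this is at least $(2N-|J|)P\ge(N-1)P$, strictly so if $|J|=1$.
- In (c), it is $2NP$.
- In (d), it is at least $(2N-n)P>(N-1)P+N$, because $p^n\ge2n$.

For a large target, $j=i$ and $\Gamma\ge(p^n-M)P$. Each estimate contradicts the table.

*Case 3: the target is large, $L=L_0$ and $2\le j-i\le n$.* Here $M\le n-1\le p^{n-2}$. So $\Gamma\ge(p^{n-1}-M)p^j\ge p^nP$, contradicting the table.

*Case 4: the target is large, $L=L_0$ and $j-i>n$.* In (c) and (d), (4.1) gives $\sigma'\ge P\ge r$, contradicting $(\beta_r)$. In (b), $\Gamma=(1+p+\dots+p^{n-1}-M)p^j$ must vanish. Since $2M\le n+2$, we get $n=M=|J|=1$. Equation (5.1) then gives the stated value of $r$.

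*Case 5: the target is large, $j=i+1$ and $L=\{j\}$.* For a set $J$ meeting $\{0,n\}$, define $J^-$ by deleting $n$ if present and deleting $0$ otherwise. Then $\|J\|\equiv\|J^-\|+1$.

In (b), $M=0$ gives $|J|=n-1$ and $\|J'\|\equiv\|J^-\|+P$, contradicting Lemma 5.1. If $M=1$, then $J=[0,n]$, and (5.1) gives $N(\rho-r)=(p-1)P$. This contradicts $(\beta_r)$.

In (c), we have $M=0$, $|J'|=2$ and $P\equiv\|J'\|$. As $J'\subset[1,n]$, this contradicts Lemma 5.1.

In (d), let $\bar J$ be $J'$ with $n$ replaced by $0$. Then
$$N(r-P-\sigma'+1)=\|J\|+P-Mp^{i+1}-\|\bar J\|,\qquad |J|-|\bar J|=2M-1.$$
If $M=0$, the right side exceeds $-N$. So $r\ge P>\max(\sigma,p^{i-1})$, the exceptional alternative.

Suppose $M\ge1$. Lemma 5.1 excludes odd $p$, applied to the multiset obtained by adding $i\bmod n$ to $J$. For $p=2$ we have $\|J\|\equiv(2M-1)P+\|\bar J\|$. Expanding $2M-1$ in binary, Lemma 5.1 forces $M=1$ and $J=\bar J\sqcup\{u\}$, where $u=i\bmod n$. Thus $0\in J$, $u\ne0$, $n\ge2$, and
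$$r-\sigma=\sigma'+\rho-2-(2^i-2^u)/N.$$
This is positive if $i<n$. If $i>n$, then $\sigma'\ge2^{i-n}$, $\rho-2\ge2^{i-n-1}$ and $2^i/N\le\frac43\,2^{i-n}$, so it is again positive. Hence $r>\sigma\ge2^{i-1}$, again the exceptional alternative.

*Case 6: $L=\emptyset$.* Then $j=i$. Case (c) is excluded by its hypothesis.

In (b), $M\le0$. If $M=0$, then $\Gamma=-p^nP$, which is impossible. If $M<0$, then $\|J'\|\equiv\|J^-\|+|M|P$, a sum of fewer than $n$ powers. This contradicts Lemma 5.1.

In (a) and (d), $\|J\|\equiv MP+\|J'\|$. In the unlocalized case of (d), $M\ge0$, and Lemma 5.1 shows that $J'$ reduces to $J$ modulo $n$. So $0\in J$ there too. Lemma 5.1 now gives $M=0$ and $J^-=J'^-$ in all cases.

If $J\ne J'$, we obtain $0\in J$ and $r=\rho-1$ in (a), or $0\notin J'$ and $r=\sigma'-1$ in (d). Both violate $(\beta_r)$. So $J=J'$ and $r=\ell(J,i)$. Subtract from $f$ the multiple of the evident isomorphism that agrees with it on the generator. The difference is zero by Cases 1 and 2.

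Finally, a type A partner with $\ell=r$ is not a block of $A/A_{r+1}$. This proves the second assertion of (a). ∎

## 6. The differential on a standard page

For $r\ge2$, call $\mathcal Q^r$ *standard* if the following hold.

- **(S1)** Its even part is $C_r/D$ with $D\subset A_r$, and each induced filtration quotient of $A/D$ is a whole block or zero.
- **(S2)** Its odd part is layered by blocks $Y(J,i)$ satisfying $(\beta_r)$, at most one from each chain.
- **(S3)** If $p=2$, let $V'$ be the component of $V$ from even to odd degrees. Its kernel is spanned by the monomials outside the blocks $X(J+1,i+1)$ with $(J,i)$ doubled.

By Lemma 2.1, every block present on page $r$ has height $i$ with $r\le p^i$.

Suppose $\mathcal Q^r$ is standard and $r>p^{h-1}$. Inverting $b_h$ leaves only the blocks of height $h$. The even ones of type B have $0\in J$, since otherwise $\sigma\le p^{h-1}$ by (4.2). For $s\ge r$, call $\mathcal Q^s[b_h^{-1}]$ *locally standard* if:

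- its odd part is layered by localized blocks of height $h$ satisfying $(\beta_s)$;
- its even part is an extension of a submodule of $(C_r/A)[b_h^{-1}]$ by a quotient of $(A/D)[b_h^{-1}]$, both layered by localized blocks in the induced filtrations.

**Lemma 6.1.** On a standard or locally standard page $r$, suppose $d=d^r$ induces no exceptional map between layers. Then $d$ maps the odd part into the image of $A$, and vanishes on the image of $A+H$. It cancels only partners with $\ell=r$.

*Proof.* The argument is the same in both settings. To test a nonzero map, restrict to the first source layer on which it is nonzero and project to the top target layer reached.

*Step 1.* Suppose a boundary contains a type B monomial, indexed by $J$. Multiply by $a^{[0,n)\setminus J}$. The result is a boundary with nonzero image in the quotient of $\Omega$ spanned by the blocks $X([0,n),j)$. This contradicts Proposition 5.3(b). So even boundaries come from $A+H$.

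A nonzero map from $Y(J,i)$ to $(A+H)/A$ is nonzero on some $c^Ly_{J,i}$. This would give a set $I\subset[0,n)$ with
$$|I|=|L|+|J|+1,\qquad \|I\|\equiv\|L\|+\|J^-\|+p^i\pmod N,$$
contradicting Lemma 5.1. So even boundaries come from $A$.

*Step 2.* By Proposition 5.3(a), they come from $A_{r+1}$. By Lemma 4.1, $d$ on the odd part cancels some type A partners with $\ell=r$.

*Step 3.* If $p^i\le r$, then $b_i$ is a boundary or zero. By Step 2, the cokernel of $d$ therefore has no layer $X(\{n\},i)$. These blocks come first in our order, so they consist of boundaries. Proposition 5.3(c) now shows that $d$ vanishes on all the $X(\{n\},i)$. Their multiples by the $a^I$ with $I\subset[0,n)$ span $A$, so $d$ vanishes on $A$. It vanishes on $H$, which consists of permanent cycles.

*Step 4.* Consider the induced map from the type B quotient to the odd cycles. Let $j$ bound the heights of the odd layers. The source blocks of height greater than $j$ span a submodule killed by $b_0,\dots,b_j$, so they map to zero. Apply Proposition 5.3(d) and Lemma 4.1 to the finitely many remaining blocks. ∎

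**Lemma 6.2.** Let $\mathcal Q^r$ be standard and $r>p^{h-1}$. Every block of height $h$ that is present has $\ell\ge r$, and its partner is present. The two survive in $\mathcal Q^s[b_h^{-1}]$ until $s=\ell$, and cancel on that page.

*Proof.* There are no exceptional maps between localized blocks of height $h$. By Lemmas 6.1 and 3.1(iii), all the pages $\mathcal Q^s[b_h^{-1}]$ are locally standard, and a block disappears only by cancelling its partner at $s=\ell$. By Lemma 2.1, everything has disappeared when $s>p^h$. ∎

**Lemma 6.3.** On a standard page, $d^r$ induces no exceptional map.

*Proof.* Lemma 6.2 excludes the exception in (d). In (b) we have $r>p^{i-1}$, so Lemma 6.2 gives $r\le\ell(J,i)$. This excludes $J=\{1\}$. It also excludes $p=2$, where $r\ge2^i$.

The remaining case is $n=1$, $p$ odd, and
$$p^{i-1}<r\le\sigma:=\sigma(\{0\},i)<p^i.$$
Work in weight 4, on pages $s$ with $r\le s\le\sigma$. The *half-degree* of $z$ is $\lfloor|z|/2\rfloor$. Put $T_j=p^j+p^{j+1}$. It suffices to prove the following claim for all $j\ge i$, since $b_ja_0c_j$ has half-degree $T_j+1$.

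*Claim. No nonzero even class of half-degree $T_j+1$ is a $d^s$-boundary.*

By Lemma 3.1, the even classes on these pages form a subquotient of those on page $r$. There all blocks have height at least $i$. So the monomials are:

- permanent cycles $b_ub_w$, of even half-degree;
- monomials $a_0c_uc_{u'}c_{u''}$ with $i\le u<u'<u''$, of even half-degree;
- monomials with three factors, whose half-degree is odd and is $0$ or $1$ modulo $p^i$.

For $j=i$, the only relevant monomial is $b_ia_0c_i$, and Lemma 6.2 proves the claim. Let $j>i$ and assume the claim for $j-1$. Let $\mathcal B$ be the set of odd integers in $[T_j,T_j+p^{i+1}]$.

We first show that no new odd class with half-degree in $\mathcal B$ appears on these pages. By Lemma 3.1(i) there are two possibilities.

- Its half-degree is $pg+Ns$, where $g$ is the half-degree of a nonzero even boundary. Then $g$ is odd and $|g-T_{j-1}|<p^i$. Hence $g=T_{j-1}+1$, contrary to the inductive hypothesis.
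- Its half-degree is $p^tg-1-Ns$, where $t\ge1$ and $g$ is the half-degree of an even non-cycle. Then $g$ is even, so it belongs to a monomial of the second kind. Thus $p^tg$ has three nonzero base $p$ digits in positions at least $i+2$. No integer between $T_j$ and $T_j+2p^{i+1}$ does.

Next we list the odd classes on page $r$. Put $\rho_1=\rho(\{1\},i)=\sigma+i$. By Lemma 6.2 and (S2), the odd layers are $Y(\{0\},i)$, $Y(\{1\},i)$, and at most one $Y(\{0,1\},i')$.

In the last layer, the weight 4 classes are $c_wy_{\{0,1\},i'}$ with $w>i'\ge1$. Their half-degrees lie strictly between $p^{w+1}$ and $p^{w+1}+p^w$, hence outside $\mathcal B$. In the first two layers, the multiples $b_uy$ have even half-degree. So there are no classes in $\mathcal B$ if $j=i+1$. If $j\ge i+2$, there are exactly two:
$$w_0=c_{j-1}c_jy_{\{0\},i}\quad\text{of half-degree }T_j+p^{i+1}-N\sigma,$$
$$w_1=c_{j-1}c_jy_{\{1\},i}\quad\text{of half-degree }T_j+p^i+N\rho_1.$$

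A differential violating the claim has source in half-degree $T_j+1+Ns\in\mathcal B$. This is below $w_1$, so it remains to show that $w_0$ is a cycle through page $\sigma$.

Consider $x=c_{j-1}c_ja_0c_i$, which has $Vx=0$. The class $d^sx$ has half-degree $T_j+p^{i+1}-Ns\in\mathcal B$. This matches $w_1$ only if
$$s=p^i-\rho_1=\sigma(\{1\},i)-1<p^{i-1},$$
which is outside our range. It matches $w_0$ only if $s=\sigma$. Hence $x$ survives to page $\sigma$, and $d^\sigma x\ne0$ by Lemma 6.2. So $w_0$ survives to page $\sigma$ and is a boundary there. This proves the claim. ∎

## 7. Proof of the theorem

We prove by induction that every page $r\ge2$ is standard, together with the following rule.

> **Rule.** When the partners at a leader $(J,i)$ cancel, all even blocks in its run disappear. If the run has finite length $t$, the odd block $Y(J+t,i+t)$ appears. There are no other changes.

The new block will arise as $\Phi^t$ of the target of the cancellation. This module is a shifted copy of $M_{i+t}$. By Lemma 3.1(i) and (4.3), its generator has the degree of $y_{J+t,i+t}$. By (4.2), it satisfies $(\beta_{r+1})$ when the cancellation occurs on page $r$.

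**The first page.** On $\mathcal Q^1$, the derivation $d^1$ is dual to $Q_n$. It sends $a_n$ to a unit multiple of $e$ and kills the other generators. Identify $Y(J,0)$ with $M_0\,ea^J$. Then $d^1$ cancels $X(J,0)$ and $Y(J,0)$ for every $J$.

Up to units, both $d^1$ and $V$ send monomials to monomials or zero, injectively where nonzero. For $t\ge1$, consider the monomials $x$ for which $t$ is least such that $V^tx$ contains $a_n$. By the criterion for $\sigma=1$ in §4, these are exactly the monomials of the blocks $X(J+t,t)$ with $\ell=1$. The map $d^1V^t$ carries such a block bijectively onto the target of the cancellation at $(J,0)$. Lemma 3.1(i) now gives the Rule, (S1) and (S2).

For (S3), let $x\in C_2$ be a monomial with $Vx=e\mu$. Then $Vx=d^1(a_n\mu)$. By Lemma 3.1(ii), $V[x]\ne0$ exactly when $V^t(a_n\mu)$ contains $a_n$ for some $t\ge1$. For the least such $t$, this says that $\mu\in X(I,t)$, with $n\notin I$ and $\sigma(I\cup\{n\},t)=1$. Since $x\in C_2$, we also have $n-1\notin I$. Equivalently, $x\in X(J+1,t+1)$, where $J=I\cup\{n\}$ and $(J,t)$ is doubled. This proves (S3).

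**The inductive step.** Let $\mathcal Q^r$ be standard and $d=d^r$. By Lemmas 6.1 and 6.3, $d$ cancels only partners with $\ell=r$. By $(\beta_r)$, they are indexed by leaders. Every type B leader and every doubled leader with $\ell=r$ does cancel. Indeed, its even block is present by (S1), and Lemma 6.2 applies because $r>p^{i-1}$.

*The kernel of $d$ in even degrees.* If no type B leader has $\ell=r$, then $d$ vanishes in even degrees. Otherwise all such leaders have the same height $h$, determined by $p^{h-1}<r<p^h$. The monomials outside their blocks span a submodule, namely $C_{r+1}$ together with the blocks of $C_r$ of height greater than $h$. By Proposition 5.3(d), $d$ vanishes on this submodule. Counting layers shows that it gives the whole even kernel.

*The kernel of $dV'$ when $p=2$.* Let $W=\operatorname{im}V'$. By (S3), $W$ is layered by the blocks $Y(J,i)$ with $(J,i)$ doubled and $2^i\ge r$. These satisfy $(\beta_r)$. The layers with $2^i>r$ form a submodule $W_>$, and $dW_>=0$ by Proposition 5.3(a).

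If $r=2^i$, Lemma 6.2 shows that all odd layers of height $i$ cancel as sources. So $b_i$ is nilpotent on the odd cycles, while it is injective on $W/W_>$. Thus for every $r$,
$$W\cap\ker d=W_>.$$

*The next page.* Within a run, $V$ maps each type B block bijectively onto the preceding type B block. Raising subscripts beyond the end of the run introduces $a_n$, and the resulting monomials and their further shifts are not in $C_2$. The two kernel calculations therefore show that the even part of $\mathcal N_{t-1}/\mathcal N_t$ is spanned by the type B blocks lying $t$ steps after the leader in a run with $\ell=r$. In particular, the even part of $\mathcal N_\infty$ is $C_{r+1}/D$.

Applying $dV^t$, we find that $\mathcal I_{t-1}/\mathcal I_t$ is layered by the targets of the cancellations whose runs have length $t$. For the even part with $p=2$ and $t=1$, this uses Lemma 4.1 for $d:W/W_>\to\mathcal I_0$. Lemma 3.1(i) gives the Rule, (S1) and (S2) for page $r+1$.

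*Condition (S3).* By Lemma 3.1(ii), it suffices to prove $W\cap\operatorname{im}d=0$. A nonzero submodule contains a nonzero homogeneous invariant, since weight is bounded by degree.

The odd boundaries are layered by blocks $Y(J',h)$ with $0\in J'$, $n\notin J'$ and $2^{h-1}<r<2^h$. So $b_h$ is injective on them. All layers of $W$ have height at least $h$. An invariant in the intersection would therefore have leading terms $b_h^My_{J,h}$ and $b_h^{M'}y_{J',h}$ in the two modules, with $(J,h)$ doubled.

Comparing weights and degrees, Lemma 5.1 gives $M=M'$ and $J^-=J'^-$. Then $\rho(J',h)=\rho(J,h)+1=2^h+1$, contradicting (4.1). This completes the induction.

**Conclusion.** A type A block $X(J,i)$ can disappear only by cancelling its partner on page $\ell(J,i)$. By Lemma 2.1 it must disappear. So every leader cancels exactly at its lifetime, and the Rule gives the lists and differentials in the theorem.

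The degrees of the generators (2) and (3) tend to infinity with $r$, so only the generators (1) remain in $E^\infty$. Finally, $\Pi_r-\Pi_{r+1}$ is $1+t^{2Nr+1}$ times the Poincaré series of $\operatorname{im}d^r\subset E^r(K_q)$. This gives the stated $k(n)_*$-module structure. ∎
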